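\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\dfpt}{dfpt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
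\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\lev}[1]{#1^{\langle e\rangle}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\sd}{\mathsf{d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Bertini theorems and stratifications for the defect of the F-pure threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defect of the F-pure threshold of a local ring $(R,\m)$ is $\dim(R)-\fpt(\m)$. De Stefani, N\'u\~nez-Betancourt and Smirnov showed, under Gorenstein-type hypotheses, that its maximum on a variety does not increase on a general hyperplane section, and that it takes finitely many values. We decide whether these two statements hold for all F-pure varieties. The first one does. The second one does not: in every positive characteristic we construct an F-pure variety containing a line on which the defect is a constant plus $p^{-d}$ at the points of degree $d$ over $\FF_p$. We also prove finiteness under weaker hypotheses than before, which cover all normal F-pure schemes of dimension at most three.
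\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(R,\m)$ be an F-finite F-pure local ring of characteristic $p>0$. Takagi and Watanabe \cite{TW} defined the F-pure threshold $\fpt(R)\coloneqq\fpt(\m)$. They showed that it is at most $\dim(R)$, with equality exactly when $R$ is regular. In order to compare different points of a scheme, De Stefani, N\'u\~nez-Betancourt and Smirnov \cite{DNS} introduced the \emph{defect of the F-pure threshold}
\[
\dfpt(R)\coloneqq\dim(R)-\fpt(R).
\]
Their main theorem says that $x\mapsto\dfpt(\OO_{X,x})$ is upper semi-continuous on every Noetherian F-finite F-pure scheme $X$. In particular this function has a maximum, denoted by $\dfpt(X)$.

Two further parts of that theorem come with extra hypotheses. The function takes finitely many values if $X$ is normal and Cohen--Macaulay with finitely generated anticanonical algebra \cite[Theorem 4.7]{DNS}. For a quasi-projective variety $X$, the inequality $\dfpt(X\cap H)\leq\dfpt(X)$ holds for a general hyperplane $H$ if $X$ is normal and Gorenstein. Otherwise the inequality is obtained only up to an arbitrary $\varepsilon>0$, or for very general $H$ over an uncountable field \cite[Section 4.4]{DNS}. Both hypotheses enter through Sato's ascending chain condition \cite{Sato}, and it is asked in \cite[Section 6.3]{DNS} whether they are needed. We answer this question for both statements.

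For the Bertini theorem no hypothesis is needed, not even equidimensionality.

\begin{theoremx}[Corollary \ref{cor:bertini}]\label{thmA}
Let $X\subseteq\PP^n_\kk$ be an F-pure quasi-projective scheme over an infinite perfect field of characteristic $p>0$, and let $\lambda\in\RR$. For a general hyperplane $H$, the scheme $X\cap H$ is F-pure, and at every $x\in X\cap H$
\[
\dfpt(\OO_{X,x})\leq\lambda\ \Longrightarrow\ \dfpt(\OO_{X\cap H,x})\leq\lambda .
\]
The same holds with strict inequalities. In particular, $\dfpt(X\cap H)\leq\dfpt(X)$.
\end{theoremx}

The Bertini theorem for F-purity itself is due to Schwede and Zhang \cite{SZ}. Versions with strict inequalities are known for the F-signature and the Hilbert--Kunz multiplicity \cite{CRST,DS}. These works, like \cite{DNS}, study the family of all hyperplane sections. We instead construct a finite stratification of $X$ such that \emph{every} divisor transversal to the strata has the required property. This is closer to what is done for the Hilbert--Samuel multiplicity; see \cite{AB}. The step that removes the error $\varepsilon$ is Theorem~\ref{thm:equi}, an equimultiplicity statement in the spirit of \cite{Smirnov,PS}.

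For finiteness the hypotheses can be weakened.

\begin{theoremx}\label{thmB}
Let $X$ be a Noetherian F-finite F-pure scheme. The function $x\mapsto\dfpt(\OO_{X,x})$ takes finitely many values, and has locally closed level sets, in each of the following cases:
\begin{enumerate}
\item at every non-closed point $x$, either $\fpt(\OO_{X,x})=0$, or $\OO_{X,x}$ is $(S_2)$ and Gorenstein in codimension one and has finitely generated anticanonical algebra (Theorem~\ref{thm:finite});
\item $X$ is normal of dimension at most three (Corollary \ref{cor:lowdim});
\item $X$ is a strongly F-regular variety of dimension four over an algebraically closed field of characteristic $p>5$ (Corollary \ref{cor:lowdim}).
\end{enumerate}
\end{theoremx}

They cannot be dropped, in any characteristic.

\begin{theoremx}[Theorem \ref{thm:example}]\label{thmC}
Let $\kk$ be an algebraically closed field of characteristic $p>0$. There exist an integral F-pure affine variety $X$ over $\kk$ and a closed subvariety $T\cong\mathbb A^1_\kk$ with the following property. If $\delta$ is the defect of $X$ at the generic point of $T$, then for $s\in T(\kk)=\kk$
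\[
\dfpt(\OO_{X,s})=
\begin{cases}
\delta+p^{-d}&\text{if $s$ is algebraic of degree $d$ over $\FF_p$,}\\
\delta&\text{if $s$ is transcendental over $\FF_p$.}
\end{cases}
\]
Thus the defect takes infinitely many values on $X$, and the set $\{x\mid\dfpt(\OO_{X,x})\leq\delta\}$ is not constructible.
\end{theoremx}

The formula resembles Monsky's computation of Hilbert--Kunz multiplicities in a family of quartics in characteristic two \cite{Monsky}. That family underlies the failure of localization for tight closure \cite{BM}, and it shows that the Hilbert--Kunz multiplicity can take infinitely many values on a variety \cite{Smirnov}. It suggested what to look for, but cones over quartic curves are not F-pure, and our construction is different. Another pathology outside the $\QQ$-Gorenstein setting, the existence of irrational F-jumping numbers, was found by Ajit \cite{Ajit}.

The variety in Theorem~\ref{thmC} is not normal. Finiteness for strongly F-regular rings is asked for in \cite[Section 6.4]{DNS}, and we obtain it only in the cases covered by Theorem~\ref{thmB}.

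\subsection{Overview of the paper}
Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:bertini} we compare the defect at a point with the defect along a regular subscheme through it, and deduce Theorem~\ref{thmA}. The same comparison gives Theorem~\ref{thmB} in Section~\ref{sec:finite}. Section~\ref{sec:example} proves Theorem~\ref{thmC}, and depends only on Section~\ref{sec:prelim}. There we glue a hypersurface to itself, so that a splitting has to satisfy two independent sets of conditions. We then choose these conditions so that together they force divisibility by large powers of all the polynomials $t^{p^d}-t$. Section~\ref{sec:last} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

All rings and schemes are Noetherian, F-finite and of characteristic $p>0$, except that an anticanonical algebra is Noetherian only when we say so. Such rings are excellent of finite dimension \cite{Kunz}, and they are quotients of F-finite regular rings \cite{Gabber}. Throughout, $e$ is a positive integer and $q=p^e$.

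\subsection{Splitting ideals and F-pure thresholds}
We view $\cC_e(R)\coloneqq\Hom_R(F^e_*R,R)$ as the set of additive maps $\varphi\colon R\to R$ with $\varphi(r^qs)=r\varphi(s)$. Its formation commutes with localization. We say that $\varphi$ \emph{preserves} an ideal $I$ if $\varphi(I)\subseteq I$. In that case $\varphi$ induces an element of $\cC_e(R/I)$.

The splitting ideals of a local ring $(R,\m)$ are
\[
I_e(R)=\{f\in R\mid\varphi(f)\in\m\text{ for all }\varphi\in\cC_e(R)\}.
\]
They satisfy $\m^{[q]}\subseteq I_e(R)$ and $I_e(R)^{[p]}\subseteq I_{e+1}(R)$. The ring $R$ is F-pure if and only if $I_e(R)\neq R$ for some, or equivalently every, $e$. In this case we set
\[
b_e(R)=\max\{b\mid\m^b\not\subseteq I_e(R)\},
\]
and $\fpt(R)=\lim_e b_e(R)/q$; see \cite[Section 2]{DNS}. If $\varphi\in\cC_e(R)$ and $\varphi(f)=1$, then $\varphi^n(f^{1+q+\dots+q^{n-1}})=1$. Hence $b_{ne}(R)\geq b_e(R)(q^n-1)/(q-1)$, and so
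\begin{equation}\label{eq:sup}
\fpt(R)=\lim_{e\to\infty}\frac{b_e(R)}{q-1}=\sup_e\frac{b_e(R)}{q-1}.
\end{equation}

\subsection{Regular rings}\label{ssec:fedder}
We use the following results of Fedder \cite{Fedder}. Let $S$ be regular. Then $\cC_e(S)$ is an invertible $S$-module, where $c\in S$ acts by $\varphi\mapsto\varphi(c\,\cdot)$. Every element of $\cC_e(S/I)$ lifts to $\cC_e(S)$. If $\Phi$ generates $\cC_e(S)$, then for ideals $I$ and $J$
\begin{equation}\label{eq:fedder}
\Phi(J)\subseteq I\iff J\subseteq I^{[q]}.
\end{equation}
In particular, $\Phi(c\,\cdot)$ preserves $I$ if and only if $c\in I^{[q]}:I$. For a polynomial ring $S$ over a perfect field we use the standard generator $\Tr^e_S$. It sends the $(q-1)$-st power of the product of the variables to $1$, and every other monomial with all exponents less than $q$ to $0$.

Let $S$ be regular local, $\Psi\in\cC_1(S)$ surjective, and $\fa\subsetneq S$ an ideal. We put
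\[
\fpt(\Psi;\fa)=\sup_e\frac{\max\{b\mid\Psi^e(\fa^b)=S\}}{q-1}.
\]
Write $\Psi=\Phi(f\,\cdot)$ with $\Phi$ a generator. By \cite[Lemma 2.4]{Sato}, this number is the F-pure threshold of $\fa$ on the sharply F-pure pair $(S,\operatorname{div}(f)/(p-1))$. The next statement is therefore a special case of the Main Theorem of \cite{Sato}. It is used only in Section~\ref{sec:finite}.

\begin{theorem}[Sato]\label{thm:sato}
Fix $p$ and $n$. There is no infinite strictly increasing sequence of numbers $\fpt(\Psi;\fa)$, with $(S,\Psi,\fa)$ as above and $\dim(S)\leq n$.
\end{theorem}

\section{Bertini theorems}\label{sec:bertini}

\subsection{Constant defect along a regular subscheme}
We begin with the usual way of restricting a splitting to a divisor.

\begin{lemma}\label{lem:cut}
Let $(R,\m)$ be local and $h\in\m$. Suppose that $h^{q-1}\m^b\not\subseteq I_e(R)$ for some $b\geq0$. Then $h$ is a nonzerodivisor, $R/(h)$ is F-pure, and $\fpt(R/(h))\geq b/(q-1)$.
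\end{lemma}

\begin{proof}
Choose $f\in\m^b$ and $\varphi\in\cC_e(R)$ with $\varphi(h^{q-1}f)=1$. If $rh=0$, then $r=\varphi(r^qh^{q-1}f)=0$. The map $\varphi(h^{q-1}\,\cdot)$ preserves $(h)$, and the induced map on $R/(h)$ sends the class of $f$ to $1$. So $R/(h)$ is F-pure and $b_e(R/(h))\geq b$. Now apply \eqref{eq:sup}.
\end{proof}

\begin{lemma}\label{lem:monomial}
Let $(R,\m)$ be an F-pure local ring, and let $\p$ be a prime such that $R/\p$ is regular of dimension $r$. Let $z_1,\dots,z_r\in\m$ lift a regular system of parameters of $R/\p$. For every $e$ there are integers $0\leq j\leq b_e(R_\p)$ and $0\leq a_i\leq q-1$, and an element $f\in\p^j$, such that
\[
j+a_1+\dots+a_r=b_e(R)\qquad\text{and}\qquad fz_1^{a_1}\cdots z_r^{a_r}\notin I_e(R).
\]
In particular, $\fpt(R)\leq\fpt(R_\p)+r$ and $\dfpt(R)\geq\dfpt(R_\p)$.
\end{lemma}

\begin{proof}
Since $\m=\p+(z_1,\dots,z_r)$, the ideal $\m^{b_e(R)}$ is generated by products $fz_1^{a_1}\cdots z_r^{a_r}$ with $f\in\p^j$ and $j+\sum a_i=b_e(R)$. One of them lies outside $I_e(R)$. For this product all $a_i$ are less than $q$, because $z_i^q\in I_e(R)$. Some element of $\cC_e(R)$ sends $f$ to $1$, so $f\notin I_e(R_\p)$ and $j\leq b_e(R_\p)$. The last two claims follow by letting $e\to\infty$ and using $\dim(R)\geq\dim(R_\p)+r$.
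\end{proof}

If the two defects are equal, the exponents $a_i$ must be close to their largest possible value. We then round them up by passing to a lower level of Frobenius. For principal ideals, this kind of rounding is familiar from the study of F-purity at the threshold \cite{Hernandez}.

\begin{theorem}\label{thm:equi}
Let $(R,\m)$ be an F-pure local ring. Let $\p$ be a prime such that $R/\p$ is regular and $\dfpt(R)=\dfpt(R_\p)$. Then every $h\in\m\smallsetminus(\m^2+\p)$ is a nonzerodivisor, $R/(h)$ is F-pure, and
\[
\dfpt(R/(h))\leq\dfpt(R).
\]
\end{theorem}

\begin{proof}
Set $t=\fpt(R)$ and $r=\dim(R/\p)$. The hypothesis gives
\[
t-\fpt(R_\p)=\dim(R)-\dim(R_\p)\geq r.
\]
Apply Lemma~\ref{lem:monomial} at level $E$ with $z_1=h$. Let $\alpha_E$ be the resulting exponent of $h$, and let $\beta_E=b_E(R)-\alpha_E$. Then
\begin{equation}\label{eq:near}
h^{\alpha_E}\m^{\beta_E}\not\subseteq I_E(R),
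\end{equation}
and
\[
p^E-1\geq\alpha_E\geq b_E(R)-b_E(R_\p)-(r-1)(p^E-1).
\]
Therefore $\alpha_E/p^E\to1$ and $\beta_E/p^E\to t-1$ as $E\to\infty$.

Fix $e$ and write $Q=p^{E-e}$. For $E\gg0$ we have $\alpha_E\geq(q-1)Q$. If $h^{q-1}$ were in $I_e(R)$, then $h^{\alpha_E}$ would be in $I_e(R)^{[Q]}\subseteq I_E(R)$, against \eqref{eq:near}. So there is a largest $b\geq0$ with $h^{q-1}\m^b\not\subseteq I_e(R)$.

Suppose that $\m$ is generated by $n$ elements. Then $\m^{(b+1+n)Q}\subseteq(\m^{b+1})^{[Q]}$, and hence
\[
h^{(q-1)Q}\,\m^{(b+1+n)Q}\subseteq(h^{q-1}\m^{b+1})^{[Q]}\subseteq I_E(R).
\]
Comparing with \eqref{eq:near}, we get $\beta_E<(b+1+n)Q$ for $E\gg0$. In the limit, $b\geq(t-1)q-n-1$. By Lemma~\ref{lem:cut}, $h$ is a nonzerodivisor, $R/(h)$ is F-pure, and
\[
\fpt(R/(h))\geq\frac{(t-1)q-n-1}{q-1}.
\]
Since $e$ is arbitrary, $\fpt(R/(h))\geq t-1$. As $\dim(R/(h))=\dim(R)-1$, this is the assertion.
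\end{proof}

\subsection{Spreading out a splitting}
At a fixed level $e$, exponents equal to $q-1$ are available on a dense open subset of any subvariety.

\begin{proposition}\label{prop:spread}
Let $R$ be an F-pure ring and $\p$ a prime. Fix $e$ and let $b=b_e(R_\p)$. Choose $\varphi\in\cC_e(R)$ and $f\in\p^b$ with $\varphi(f)\notin\p$. There is a dense open subset $T\subseteq V(\p)$ such that, for every $\q\in T$:
\begin{enumerate}
\item $(R/\p)_\q$ is regular of dimension $r(\q)\coloneqq\dim(R_\q)-\dim(R_\p)$;
\item if $z_1,\dots,z_r\in R_\q$ lift a regular system of parameters of $(R/\p)_\q$, then
\[
\varphi\bigl(f(z_1\cdots z_r)^{q-1}R_\q\bigr)=R_\q.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
A pair $(\varphi,f)$ as in the statement exists by the definition of $b$, after clearing denominators. Since $R$ is excellent, the regular locus of $R/\p$ is open and dense. Remove from it the components of $\Spec(R)$ that do not contain $V(\p)$. Then (1) holds on what remains, because $R$ is catenary.

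We have $f\p R_\p\subseteq\p^{b+1}R_\p\subseteq I_e(R_\p)$. So $\varphi(f\,\cdot)$ preserves $\p$ and induces $\theta\in\cC_e(R/\p)$ with $\theta(1)\neq0$. The module $\cC_e(R/\p)$ is invertible on the regular locus. After shrinking, we may therefore assume that $\theta$ generates it at every $\q\in T$. The element $(z_1\cdots z_r)^{q-1}$ is not in the $q$-th Frobenius power of the maximal ideal of $(R/\p)_\q$. By \eqref{eq:fedder}, $\theta$ sends one of its multiples to a unit, which proves (2).
\end{proof}

\subsection{Transversal divisors}
Let $T\subseteq X$ be a regular locally closed subscheme and let $x\in T$. We call $h\in\OO_{X,x}$ \emph{transversal to $T$} if its image in $\OO_{T,x}$ is part of a regular system of parameters.

\begin{theorem}\label{thm:transversal}
Let $X$ be an F-pure scheme and $\lambda\in\RR$. There is a partition of $X$ into finitely many regular integral locally closed subschemes with the following property. Let $T$ be one of them, $x\in T$, and $h\in\OO_{X,x}$ transversal to $T$. Then $h$ is a nonzerodivisor, $\OO_{X,x}/(h)$ is F-pure, and
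\begin{enumerate}
\item if $\dfpt(\OO_{X,x})\leq\lambda$, then $\dfpt(\OO_{X,x}/(h))\leq\lambda$;
\item if $\dfpt(\OO_{X,x})<\lambda$, then $\dfpt(\OO_{X,x}/(h))<\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Noetherian induction, it suffices to show that every integral closed subscheme of $X$ has a dense open subset $T$ with the stated property. We may assume that $X=\Spec(R)$ and that the subscheme is $V(\p)$. If $\dfpt(R_\p)<\lambda$, use \eqref{eq:sup} to choose $e$ with
\[
\dim(R_\p)-\frac{b_e(R_\p)}{q-1}<\lambda.
\]
Otherwise take $e=1$. Let $b=b_e(R_\p)$, and let $T$ be given by Proposition~\ref{prop:spread}.

Let $\q\in T$, let $r=r(\q)$, and let $h\in R_\q$ be transversal to $T$. Taking $z_1=h$ in Proposition~\ref{prop:spread} gives
\[
h^{q-1}\q^{\,b+(r-1)(q-1)}R_\q\not\subseteq I_e(R_\q).
\]
By Lemma~\ref{lem:cut}, $h$ is a nonzerodivisor, $R_\q/(h)$ is F-pure, and
\[
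\dfpt(R_\q/(h))\leq\bigl(\dim(R_\p)+r-1\bigr)-\frac{b}{q-1}-(r-1)=\dim(R_\p)-\frac b{q-1}.
\]
If $\dfpt(R_\p)<\lambda$, this proves both (1) and (2).

Suppose that $\dfpt(R_\p)\geq\lambda$. Then $\dfpt(R_\q)\geq\dfpt(R_\p)\geq\lambda$ by Lemma~\ref{lem:monomial}, so (2) is vacuous. The hypothesis of (1) forces $\dfpt(R_\q)=\dfpt(R_\p)$, and its conclusion follows from Theorem~\ref{thm:equi}.
\end{proof}

\begin{corollary}\label{cor:bertini}
Let $\kk$ be an infinite perfect field, $X\subseteq\PP^n_\kk$ an F-pure locally closed subscheme, and $\lambda\in\RR$. There is a dense open set $U\subseteq(\PP^n_\kk)^*$ such that, for every $H\in U(\kk)$, the scheme $X\cap H$ is F-pure and
\[
\{x\in X\mid\dfpt(\OO_{X,x})\leq\lambda\}\cap H\subseteq\{x\in X\cap H\mid\dfpt(\OO_{X\cap H,x})\leq\lambda\}.
\]
The same inclusion holds with strict inequalities. In particular, $\dfpt(X\cap H)\leq\dfpt(X)$ for general $H$.
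\end{corollary}

\begin{proof}
The strata of Theorem~\ref{thm:transversal} are smooth because $\kk$ is perfect. By the classical Bertini theorem, a general $H$ meets each stratum in a smooth divisor, possibly empty. A local equation of $H$ at any $x\in X\cap H$ is then transversal to the stratum through $x$, and Theorem~\ref{thm:transversal} applies. For the last claim take $\lambda=\dfpt(X)$.
\end{proof}

\section{Finiteness of the stratification}\label{sec:finite}

We combine the anticanonical algebra with Sato's theorem, as in \cite[Section 4.1]{DNS}. The extension of maps to that algebra goes back to \cite{CEMS}. Proposition~\ref{prop:spread} lets us assume finite generation only at the generic point of a stratum, and we need no information on the singularities of the algebra.

\subsection{Anticanonical algebras}
Let $A$ be a reduced local ring which is $(S_2)$ and Gorenstein in codimension one, and let $K$ be its total ring of fractions. Identify the canonical module with a fractional ideal $\omega\subseteq K$. For $n\in\mathbb Z$, let $\omega^{(n)}$ be the set of elements of $K$ that lie in $(\omega_\p)^n$ at every prime $\p$ of height one. The \emph{anticanonical algebra} of $A$ is
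\[
\cA=\bigoplus_{n\geq0}\omega^{(-n)}v^n\subseteq K[v].
\]
Let $\pi\colon\cA\to A$ be the projection to degree zero.

\begin{lemma}\label{lem:cover}
There is a $p^{-1}$-linear map $\Phi\colon\cA\to\cA$ such that, for all $e$, every element of $\cC_e(A)$ has the form $s\mapsto\pi(\Phi^e(as))$ with $a\in\cA$.
\end{lemma}

\begin{proof}
Evaluation at $1$ gives the trace map $\kappa\colon F_*\omega\cong\Hom_A(F_*A,\omega)\to\omega$. We extend it to a $p^{-1}$-linear map on $K$. Every $\varphi\in\cC_e(A)$ is the restriction of $\kappa^e(c\,\cdot)$ for a unique $c\in K$. Let $\p$ have height one, and write $\omega_\p=gA_\p$. The map $g\varphi=\kappa^e(g^qc\,\cdot)$ sends $A_\p$ into $\omega_\p$, so $g^qc\in\omega_\p$ by duality. Thus $c\in\omega^{(1-q)}$. Checking at height one primes also shows that $\kappa(\omega^{(1-p-pn)})\subseteq\omega^{(-n)}$.

Define $\Phi(cv^m)=\kappa(c)v^n$ if $m=pn+p-1$, and $\Phi(cv^m)=0$ if $p\nmid m+1$. This map is $p^{-1}$-linear and sends $\cA$ into $\cA$. For $c\in\omega^{(1-q)}$ and $s\in A$ we have $\Phi^e(cv^{q-1}s)=\kappa^e(cs)$, which proves the lemma.
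\end{proof}

\subsection{Generic constancy}

\begin{theorem}\label{thm:finite}
Let $X$ be an F-pure scheme. Suppose that every non-closed point $x\in X$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\fpt(\OO_{X,x})=0$;
\item[(b)] $\OO_{X,x}$ is $(S_2)$ and Gorenstein in codimension one, and its anticanonical algebra is finitely generated.
\end{enumerate}
Then $x\mapsto\dfpt(\OO_{X,x})$ takes finitely many values. For every $\lambda$, the locus where it is at most $\lambda$ is open, and the locus where it equals $\lambda$ is locally closed.
\end{theorem}

\begin{proof}
The last sentence follows from finiteness and upper semi-continuity \cite[Theorem 4.3]{DNS}. By Noetherian induction, it is enough to show that the defect is constant on a dense open subset of the closure of each point. This is trivial for a closed point. So assume that $X=\Spec(R)$ and that $\p$ satisfies (a) or (b).

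On an open set as in Proposition~\ref{prop:spread} we have $\fpt(R_\q)\leq\fpt(R_\p)+r(\q)$ by Lemma~\ref{lem:monomial}. We must find such a set on which equality holds. In case (a), Proposition~\ref{prop:spread} with $e=1$ gives $b_1(R_\q)\geq r(\q)(p-1)$, and equality follows from \eqref{eq:sup}.

In case (b), let $\cA$ and $\Phi$ be as in Lemma~\ref{lem:cover} for $A=R_\p$. Write $R=S/I$ with $S$ regular, and denote by $\tilde\q\subseteq S$ the preimage of a prime $\q$ of $R$. We are free to invert an element of $S\smallsetminus\tilde\p$, so we may assume that $R\to R_\p$ is injective. Choose a surjection $S_{\tilde\p}[w_1,\dots,w_m]\to\cA$ sending the $w_i$ to homogeneous elements of positive degree, and lift $\Phi$ along it. After inverting another element, the lift comes from a map $\Psi\in\cC_1(S')$, where $S'=S[w_1,\dots,w_m]$.

Let $\pi'\colon S'\to S$ be the $S$-algebra map that kills the $w_i$, and let $J=\ker(S'\to\cA)$. Then $I\subseteq J$ and $\Psi(J)\subseteq J$. Also $\pi'(J)\subseteq I$, because $R\to R_\p$ is injective. Hence for $a\in S'$ the map $s\mapsto\pi'(\Psi^e(as))$ on $S$ preserves $I$, and it induces $\varphi_{e,a}\in\cC_e(R)$.

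By Lemma~\ref{lem:cover} and clearing denominators, for each $e$ there are $a\in S'$ and $f\in\p^{b_e(R_\p)}$ with $\varphi_{e,a}(f)\notin\p$. Let $T_e\subseteq V(\p)$ be the open set that Proposition~\ref{prop:spread} attaches to this pair. Take $\q\in T_e$ and set $\q'=(\pi')^{-1}(\tilde\q)$. For all $E$ and $b$,
\begin{equation}\label{eq:compare}
\Psi^E(\tilde\q^{\,b}S'_{\q'})=S'_{\q'}\iff\varphi_{E,a'}(\q^b)\not\subseteq\q\ \text{ for some }a'\in S'.
\end{equation}
By the choice of $T_e$, these conditions hold for $E=e$ and $b=b_e(R_\p)+r(\q)(q-1)$. In particular $\Psi$ is surjective on $S'_{\q'}$, so $\theta(\q)\coloneqq\fpt(\Psi;\tilde\q S'_{\q'})$ is defined. The right side of \eqref{eq:compare} implies $b\leq b_E(R_\q)$. Therefore
\begin{equation}\label{eq:sandwich}
\frac{b_e(R_\p)}{q-1}+r(\q)\leq\theta(\q)\leq\fpt(R_\q)\leq\fpt(R_\p)+r(\q).
\end{equation}

Suppose that every $T_e$ contains a prime $\q_e$ at which the last inequality is strict. Along a subsequence, $r(\q_e)$ has a constant value $r$. By \eqref{eq:sandwich}, the numbers $\theta(\q_e)$ are then smaller than $\fpt(R_\p)+r$ and converge to it. They have a strictly increasing subsequence. This contradicts Theorem~\ref{thm:sato}, since $\dim(S')<\infty$. So equality holds on some $T_e$.
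\end{proof}

\begin{corollary}\label{cor:lowdim}
The conclusions of Theorem~\ref{thm:finite} hold if $X$ is a normal F-pure scheme of dimension at most three. They also hold if $X$ is a strongly F-regular variety of dimension four over an algebraically closed field of characteristic $p>5$.
\end{corollary}

\begin{proof}
Let $(A,\m)$ be the local ring at a non-closed point. If $\dim(A)\leq1$, then $A$ is regular and (b) holds.

Let $\dim(A)=2$. The splitting prime $\cP=\bigcap_eI_e(A)$ is a prime ideal preserved by all maps in all $\cC_e(A)$, and it is zero exactly when $A$ is strongly F-regular \cite{AE}. If $\cP=\m$, then (a) holds. Otherwise $A_\cP$ is regular, which forces $\cP=0$. Then $A$ is a rational surface singularity \cite{Smith}, so its class group is finite \cite[Proposition 17.1]{Lipman}. Thus $A$ is $\QQ$-Gorenstein, and (b) holds.

The case $\dim(A)=3$ occurs only in the second statement. A three-dimensional strongly F-regular local ring, essentially of finite type over an algebraically closed field of characteristic $p>5$, has a finitely generated anticanonical algebra. This is a consequence of the minimal model program for threefolds; see \cite[Corollary K]{BMP} and \cite[proof of Corollary 4.5]{AP}, and also the introduction of \cite{AHP}. So (b) holds.
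\end{proof}

\section{A variety with infinitely many values of the defect}\label{sec:example}

In this section $\kk$ is algebraically closed. For an ideal $\fa$ we write
\[
\lev\fa=\fa\,\fa^{[p]}\cdots\fa^{[p^{e-1}]},\qquad\text{and we set}\qquad N=1+p+\dots+p^{e-1}<q.
\]

\subsection{Gluing a hypersurface to itself}
We first show that any intersection $\lev\fa\cap\lev\fb$ controls the splitting ideals of some domain. The description of maps on a glued ring through its conductor is a standard technique; compare \cite{MS}.

\begin{proposition}\label{prop:glue}
Let $B$ be a polynomial ring over $\kk$, and let $\fa,\fb\subseteq B$ be nonzero ideals. There are a finitely generated $\kk$-domain $R$ and a surjection $\rho\colon R\to B$ with the following property. For every $e$ and every prime $\q\subseteq B$, the ideal $I_e(R_{\rho^{-1}(\q)})$ is the preimage of
\[
\q^{[q]}B_\q:(\lev\fa\cap\lev\fb)B_\q .
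\]
\end{proposition}

\begin{proof}
Write $\fa=(f_1,\dots,f_m)$ and $\fb=(g_1,\dots,g_m)$. Let $S=B[z,w_0,\dots,w_{p-2},v_1,\dots,v_m]$, put $h=z(1-z)$, and define
\[
G=w_0^p+h^p+\sum_{j=1}^{p-2}w_j^{p-1}+(w_0h)^{p-1}\sum_{i=1}^m\bigl((1-z)f_i+zg_i\bigr)v_i .
\]
As a polynomial in the $v_i$, it has degree one. Its constant term is monic in $w_0$ and not divisible by $w_0$. Some other coefficient is $w_0^{p-1}$ times a nonzero element of $B[z]$. So the coefficients have no common factor, $G$ is irreducible, and $\widetilde R=S/(G)$ is a domain.

The comaximal ideals $J_0=(z,\underline w,\underline v)$ and $J_1=(1-z,\underline w,\underline v)$ contain $G$, and they define surjections $\rho_0,\rho_1\colon\widetilde R\to B$. Let
\[
R=\{r\in\widetilde R\mid\rho_0(r)=\rho_1(r)\},
\]
and let $\rho$ be the common restriction of $\rho_0$ and $\rho_1$. Its kernel is $J=(J_0\cap J_1)\widetilde R$, an ideal of $\widetilde R$ of height $p+m-1\geq2$. In particular $R$ and $\widetilde R$ have the same field of fractions. Since $\widetilde R=R+Rz$, the algebra $R$ is finitely generated by the Artin--Tate lemma.

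\smallskip
\noindent\emph{Step 1. The elements of $\cC_e(R)$ are the restrictions of those elements of $\cC_e(\widetilde R)$ that preserve $J_0\widetilde R$ and $J_1\widetilde R$ and induce the same map on the two copies of $B$.}

Such an element clearly sends $R$ into $R$. Conversely, let $\varphi\in\cC_e(R)$ and extend it to the field of fractions. Note that $J=\{r\in R\mid rz\in R\}$. For $r\in J$ we have $z\varphi(r)=\varphi(z^qr)\in R$, so $\varphi(J)\subseteq J$. For $s\in\widetilde R$ and $r\in J$ we then have $r\varphi(s)=\varphi(r^qs)\in J$. As $\widetilde R$ is Cohen--Macaulay and $J$ has height at least two, this gives $\varphi(s)\in\widetilde R$. So $\varphi$ induces a map on $\widetilde R/J=B\times B$. That map respects the two factors because it commutes with multiplication by idempotents. It also sends the diagonal $R/J$ into itself, so its two components agree.

\smallskip
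\noindent\emph{Step 2. The maps induced on $B$ by the elements of $\cC_e(\widetilde R)$ preserving $J_0\widetilde R$ are exactly the $\Tr^e_B(c\,\cdot)$ with $c\in\lev\fa$.}

Put $\xi=zw_0\cdots w_{p-2}$ and $v=v_1\cdots v_m$. By Subsection~\ref{ssec:fedder}, the elements of $\cC_e(\widetilde R)$ are induced by the maps $\Tr^e_S(aG^{q-1}\,\cdot)$ with $a\in S$. Such a map preserves $J_0$ if and only if
\begin{equation}\label{eq:socle}
aG^{q-1}\equiv c\,(\xi v)^{q-1}\pmod{J_0^{[q]}}\qquad\text{for some }c\in B.
\end{equation}
In that case it induces $\Tr^e_B(c\,\cdot)$.

Let $\n=(z,\underline w)$ and $L=\sum_if_iv_i$. Modulo $\n^{[p]}$ we have
\[
G\equiv w_1^{p-1}+\dots+w_{p-2}^{p-1}+(w_0z)^{p-1}L,
\]
a sum of $p-1$ terms whose squares vanish. Hence $G^{p-1}\equiv(p-1)!\,\xi^{p-1}L=-\xi^{p-1}L$ modulo $\n^{[p]}$. Since $G^{pq-1}=(G^{q-1})^pG^{p-1}$ and $\xi^{pq-p}\n^{[p]}\subseteq\n^{[pq]}$, induction on $e$ gives
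\[
G^{q-1}\equiv\pm\,\xi^{q-1}L^N\pmod{\n^{[q]}}.
\]
Now expand
\[
L^N=\prod_{l=0}^{e-1}\Bigl(\sum_{i=1}^mf_i^{p^l}v_i^{p^l}\Bigr).
\]
By uniqueness of base $p$ expansions, different choices of indices give different monomials in the $v_i$. So the coefficients of $L^N$ generate $\lev\fa$. As $S/J_0^{[q]}$ is a free $B$-module with a monomial basis, \eqref{eq:socle} implies $c\in\lev\fa$.

Conversely, let $\mu$ be a monomial in the $v_i$ of degree $N$, and take $a=v^{q-1}/\mu$. For any other such monomial $\mu'$ we have $a\mu'\in J_0^{[q]}$. So \eqref{eq:socle} holds with $c$ equal, up to sign, to the coefficient of $\mu$ in $L^N$. Taking $B$-linear combinations yields every $c\in\lev\fa$.

\smallskip
\noindent\emph{Step 3. Conclusion.}
Exchanging $z$ and $1-z$ gives the statement of Step 2 for $J_1$ and $\fb$. Let $c\in\lev\fa\cap\lev\fb$. For $i=0,1$ choose $\varphi_i\in\cC_e(\widetilde R)$ preserving $J_i\widetilde R$ and inducing $\Tr^e_B(c\,\cdot)$. Then $(1-z)\varphi_0+z\varphi_1$ preserves both ideals and induces $\Tr^e_B(c\,\cdot)$ on both quotients.

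With Step 1, this shows that all elements of $\cC_e(R)$ preserve $\ker(\rho)$, and that the induced maps on $B$ are exactly the $\Tr^e_B(c\,\cdot)$ with $c\in\lev\fa\cap\lev\fb$. The proposition follows by localizing and applying \eqref{eq:fedder}.
\end{proof}

\subsection{A system of linear equations on words}
Let $A=\kk[t]$, and let $\Sigma=\{\so,\sa,\sbb,\scc,\sd\}$ be an alphabet with five letters. We write $\Sigma^n$ for the set of words of length $n$, and use powers for repeated letters. We consider the following conditions on a function $\psi\colon\Sigma^n\to A$. They depend on a parameter $\tau\in A$.

Condition $E_0(\tau)$ asks that, for all words $V$ of length $n-1$,
\[
\psi(\so V)=\psi(\sbb V),\qquad\psi(\scc V)=\tau\,\psi(\sd V).
\]
For $1\leq j\leq n-1$, condition $E_j(\tau)$ asks that, for all words $U$ of length $j-1$ and $V$ of length $n-j-1$,
\begin{gather}
\psi(U\sbb\so V)=\psi(U\sa\sbb V)=\psi(U\scc\so V)-\tau\,\psi(U\sd\so V),\label{eq:E1}\\
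\psi(U\sa\scc V)=\psi(U\scc\sa V),\qquad\psi(U\sa\sd V)=\psi(U\sd\sa V).\label{eq:E2}
\end{gather}
Informally, a letter $\sbb$ is created at the left end and moves to the right. At any position it may turn into $\scc$ or $\sd$, and these letters move back. In this way equations between adjacent positions compare parameters that are far apart.

\begin{lemma}\label{lem:words}
Let $n\geq2$ and $\tau_0,\dots,\tau_{n-1}\in A$.
\begin{enumerate}
\item Let $1\leq j\leq n-1$. If $\psi$ satisfies $E_i(\tau_i)$ for $0\leq i\leq j$, then $\tau_0-\tau_j$ divides $\psi(\so^n)$.
\item Let $D\in A$ be divisible by $\tau_0-\tau_j$ for all $1\leq j\leq n-1$. Then some $\psi$ with $\psi(\so^n)=D$ satisfies $E_i(\tau_i)$ for all $0\leq i\leq n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we compute
\begin{align*}
\psi(\so^n)&=\psi(\sbb\so^{n-1})=\psi(\sa^{j-1}\sbb\so^{n-j})\\
&=\psi(\sa^{j-1}\scc\so^{n-j})-\tau_j\,\psi(\sa^{j-1}\sd\so^{n-j})\\
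&=\psi(\scc\sa^{j-1}\so^{n-j})-\tau_j\,\psi(\sd\sa^{j-1}\so^{n-j})
=(\tau_0-\tau_j)\,\psi(\sd\sa^{j-1}\so^{n-j}).
\end{align*}

For (2), write $D=(\tau_0-\tau_j)C_j$. Set
\begin{align*}
&\psi(\so^n)=\psi(\sa^{j-1}\sbb\so^{n-j})=D&&(1\leq j\leq n),\\
&\psi(\sa^{i-1}\scc\sa^{j-i}\so^{n-j})=\tau_0C_j,\quad\psi(\sa^{i-1}\sd\sa^{j-i}\so^{n-j})=C_j&&(1\leq i\leq j\leq n-1),
\end{align*}
and let $\psi$ vanish on all other words. Condition $E_0(\tau_0)$ is immediate. Consider $E_l(\tau_l)$ with $l\geq1$. All terms of \eqref{eq:E1} vanish unless $U=\sa^{l-1}$ and $V=\so^{n-l-1}$. In that case \eqref{eq:E1} reads $D=D=\tau_0C_l-\tau_lC_l$. All terms of \eqref{eq:E2} vanish unless $U=\sa^{l-1}$ and $V=\sa^{j-l-1}\so^{n-j}$ for some $l<j\leq n-1$. In that case both sides of the first equation are $\tau_0C_j$, and both sides of the second are $C_j$.
\end{proof}

We identify functions on $\Sigma^n$ with $A$-linear combinations of words, that is, with elements of $(A^\Sigma)^{\otimes n}$. The solutions of $E_0(\tau)$ for $n=1$ form the free module $M_0(\tau)$ with basis
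\[
\so+\sbb,\qquad\tau\scc+\sd,\qquad\sa.
\]
The solutions of $E_1(\tau)$ for $n=2$ form the free module $M(\tau)$ with basis
\[
\sbb\so+\sa\sbb+\scc\so,\qquad\tau\,\scc\so+\sd\so,\qquad\sa\scc+\scc\sa,\qquad\sa\sd+\sd\sa,
\]
together with the $17$ words of length two that do not appear in this list.

Condition $E_0$ concerns only the first tensor factor, and $E_j$ concerns only the factors $j$ and $j+1$. Kernels commute with tensoring by free modules. So the common solutions of conditions concerning disjoint sets of factors form the tensor product of the corresponding modules $M_0(\tau)$ or $M(\tau)$, with $A^\Sigma$ in each remaining position.

\subsection{Encoding the equations by two ideals}
Let $B=\kk[t,u,x_\sigma,y_\sigma\mid\sigma\in\Sigma]$. We grade it by $\mathbb Z^3$, recording the degrees in the variables $x_\sigma$, in the variables $y_\sigma$, and in $u$. The part of degree zero is $A$. Let $\ff$ be the ideal generated by the forms
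\[
\sum_{\sigma,\sigma'}\mu(\sigma\sigma')\,y_\sigma x_{\sigma'},\qquad\mu\text{ in the basis of }M(t).
\]
Let $\fg$ be the ideal generated by the forms of the following two types:
\begin{align*}
\text{(I)}&\qquad\sum_{\sigma,\sigma'}\mu(\sigma\sigma')\,x_\sigma^p\,y_{\sigma'},&&\mu\text{ in the basis of }M(t);\\
\text{(II)}&\qquad u\sum_\sigma\mu(\sigma)\,y_\sigma,&&\mu\text{ in the basis of }M_0(t^p).
\end{align*}
These three kinds of forms have degrees $(1,1,0)$, $(p,1,0)$ and $(0,1,1)$, respectively.

Fix $e$, and put
\[
D_l=t^q-t^{p^{e-l}}=(t^{p^l}-t)^{q/p^l}\qquad(1\leq l\leq e).
\]
For $c\in B$, let $c_\nu\in A$ denote the coefficient of $u^\nu(x_\so y_\so)^N$ in $c$.

\begin{proposition}\label{prop:intersection}
With this notation:
\begin{enumerate}
\item there is $c\in\lev\ff\cap\lev\fg$ with $c_{q/p}=\lcm(D_1,\dots,D_e)$;
\item if $c\in\lev\ff\cap\lev\fg$, then $c_\nu=0$ for $\nu<q/p$; moreover, for $1\leq l\leq e$, the polynomial $D_l$ divides $c_\nu$ whenever $\nu<q/p+q/p^l$.
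\end{enumerate}
\end{proposition}

\begin{proof}
To a word $W=\sigma_1\cdots\sigma_{2e}$ we attach the monomial
\[
m_W=\prod_{l=1}^e\bigl(y_{\sigma_{2l-1}}x_{\sigma_{2l}}\bigr)^{p^{e-l}}.
\]
Different words give different monomials, and $m_{\so^{2e}}=(x_\so y_\so)^N$. For $\psi\colon\Sigma^{2e}\to A$ let $P_\psi=\sum_W\psi(W)m_W$. We use the parameters
\[
\tau_0=t^q,\qquad\tau_1=t^{p^{e-1}},\qquad\tau_{2l-2}=\tau_{2l-1}=t^{p^{e-l}}\quad(2\leq l\leq e),
\]
and abbreviate $E_j(\tau_j)$ to $E_j$. The differences $\tau_0-\tau_j$ with $j\geq1$ are exactly the $D_l$.

Raising a generator to the power $p^{e-l}$ raises its variables and its parameter to that power. This gives the following dictionary.
\begin{itemize}
\item The $p^{e-l}$-th powers of the generators of $\ff$ give the basis of $M(\tau_{2l-1})$, placed in positions $2l-1$ and $2l$.
\item For $l\geq2$, the $p^{e-l}$-th powers of the generators of type (I) give the basis of $M(\tau_{2l-2})$, placed in positions $2l-2$ and $2l-1$.
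\item The $p^{e-1}$-th powers of the generators of type (II) give $u^{q/p}$ times the basis of $M_0(\tau_0)$, placed in position $1$.
\end{itemize}
By the first item, the part of $\lev\ff$ of degree $(N,N,\nu)$ consists of the $u^\nu P_\psi$ such that $\psi$ satisfies $E_j$ for all odd $j$.

(1) By Lemma~\ref{lem:words}(2), there is $\psi$ satisfying all the $E_j$ with $\psi(\so^{2e})=\lcm(D_1,\dots,D_e)$. The odd conditions give $P_\psi\in\lev\ff$. The even ones say that
\[
\psi\in M_0(\tau_0)\otimes M(\tau_2)\otimes\dots\otimes M(\tau_{2e-2})\otimes A^\Sigma,
\]
so $u^{q/p}P_\psi\in\lev\fg$ by the last two items. Take $c=u^{q/p}P_\psi$.

(2) Both ideals are homogeneous, so we may assume that $c$ is nonzero and homogeneous of degree $(N,N,\nu)$. Then $c=u^\nu P_\psi$, where $\psi$ satisfies the odd conditions, and $c_\nu=\psi(\so^{2e})$. We can also write $c$ as a sum of nonzero homogeneous terms of degree $(N,N,\nu)$, each of which is a multiple of a product
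\[
\gamma_1^{p^{e-1}}\gamma_2^{p^{e-2}}\cdots\gamma_e
\]
of powers of generators of $\fg$. If $\gamma_1$ had type (I), the term would have $x$-degree at least $q>N$. So $\gamma_1$ has type (II) in every term, and $\nu\geq q/p$.

Assume that $\nu<q/p+q/p^l$. Counting the degree in $u$ shows that $\gamma_2,\dots,\gamma_l$ have type (I) in every term. Write a word of length $2e$ as $UV$ with $U$ of length $2l-1$. Factor $m_{UV}=m'_Um''_V$, where $m'_U$ is the contribution of the first $2l-1$ letters. After setting $u=1$, we find that $P_\psi$ is a sum of expressions
\[
\mu\sum_U\chi(U)\,m'_U,\qquad\chi\in M'\coloneqq M_0(\tau_0)\otimes M(\tau_2)\otimes\dots\otimes M(\tau_{2l-2}),
\]
where $\mu$ is a monomial in the $x_\sigma$ and $y_\sigma$.

Both $\mu$ and $m''_V$ have $x$-degree $\sum_{i=0}^{e-l}p^i<p^{e-l+1}$ and $y$-degree $\sum_{i=0}^{e-l-1}p^i<p^{e-l}$. In $m'_U$, the exponent of each $x_\sigma$ is divisible by $p^{e-l+1}$, and that of each $y_\sigma$ is divisible by $p^{e-l}$. By uniqueness of division with remainder, $m'_{U'}\mu=m'_Um''_V$ holds only if $U'=U$ and $\mu=m''_V$. Hence, for each fixed $V$, the function $U\mapsto\psi(UV)$ is a sum of elements of $M'$.

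This means that $\psi$ satisfies $E_0,E_2,\dots,E_{2l-2}$. It also satisfies the odd conditions. By Lemma~\ref{lem:words}(1), $\tau_0-\tau_{2l-1}=D_l$ divides $\psi(\so^{2e})=c_\nu$.
\end{proof}

\subsection{The thresholds}
It remains to multiply the two ideals by a monomial which makes all coefficients other than the $c_\nu$ irrelevant. Let
\[
\Pi=\prod_{\sigma\in\Sigma}x_\sigma y_\sigma,\qquad\zeta=\frac{\Pi^{p-1}}{x_\so y_\so}.
\]
Let $\rho\colon R\to B$ be given by Proposition~\ref{prop:glue} for $\fa=\zeta\ff$ and $\fb=\zeta\fg$. Let $T=\Spec(\kk[t])\subseteq\Spec(B)\subseteq\Spec(R)$ be the line on which $u$ and all the $x_\sigma,y_\sigma$ vanish, and let $\eta$ be its generic point.

\begin{theorem}\label{thm:example}
The line $T$ has an F-pure affine open neighborhood $X$ in $\Spec(R)$. We have $\fpt(\OO_{X,\eta})=1-1/p$, and for $s\in T(\kk)=\kk$
\[
\fpt(\OO_{X,s})=
\begin{cases}
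2-1/p-1/p^d&\text{if }[\FF_p(s):\FF_p]=d<\infty,\\
2-1/p&\text{if $s$ is transcendental over $\FF_p$.}
\end{cases}
\]
Consequently Theorem~\ref{thmC} holds, with $\delta=\dim(X)-2+1/p$.
\end{theorem}

\begin{proof}
Put $\fc_e=\lev\fa\cap\lev\fb=\zeta^N(\lev\ff\cap\lev\fg)$, and note that $\zeta^N=\Pi^{q-1}/(x_\so y_\so)^N$. Every monomial of an element $c\in\lev\ff$ has $x$-degree and $y$-degree at least $N$. Its product with $\zeta^N$ lies in $(\underline x,\underline y)^{[q]}$ unless its part in the variables $x_\sigma,y_\sigma$ divides $(x_\so y_\so)^N$, and hence equals $(x_\so y_\so)^N$. Therefore
\begin{equation}\label{eq:survive}
\zeta^Nc\equiv\Pi^{q-1}\sum_\nu c_\nu u^\nu\pmod{(\underline x,\underline y)^{[q]}}.
\end{equation}

Let $s\in\kk$, let $\q=(t-s,u,\underline x,\underline y)\subseteq B$, and let $R_s$ be the local ring of $R$ at this point. By Proposition~\ref{prop:glue}, the $b$-th power of the maximal ideal of $R_s$ lies in $I_e(R_s)$ if and only if $\q^b\fc_e\subseteq\q^{[q]}$. Both $\q^b$ and $\q^{[q]}$ are monomial ideals in the generators of $\q$. Consider the pairs $(\nu,i)$ with $\nu,i<q$ such that $(t-s)^i$ occurs in the expansion of $c_\nu$ for some $c\in\lev\ff\cap\lev\fg$. If such a pair exists, then \eqref{eq:survive} shows that $R_s$ is F-pure and
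\[
b_e(R_s)=2(q-1)-\min(\nu+i),
\]
where the minimum is taken over these pairs.

Suppose that $s$ has degree $d$ over $\FF_p$, and let $e\geq d$. The polynomial $t^{p^l}-t$ is separable. So $D_l$ vanishes at $s$ to order $q/p^l$ if $d\mid l$, and does not vanish at $s$ otherwise. Thus $\lcm(D_1,\dots,D_e)$ has order $q/p^d$ at $s$, and the pair $(q/p,\,q/p^d)$ occurs by Proposition~\ref{prop:intersection}(1). By Proposition~\ref{prop:intersection}(2) with $l=d$, every pair that occurs has either $\nu\geq q/p+q/p^d$, or both $\nu\geq q/p$ and $i\geq q/p^d$. Hence
\[
b_e(R_s)=2(q-1)-\frac qp-\frac q{p^d}.
\]

If $s$ is transcendental over $\FF_p$, no $D_l$ vanishes at $s$. Then the pair $(q/p,0)$ occurs and attains the minimum, so $b_e(R_s)=2(q-1)-q/p$. At $\eta$ the nonzero elements of $A$ are units, and the same argument over the field $\kk(t)$ gives $b_e(R_\eta)=q-1-q/p$. Dividing by $q$ and letting $e\to\infty$ gives the thresholds.

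The non-F-pure locus of $\Spec(R)$ is closed, and we have seen that it is disjoint from the closed set $T$. So some $g\in R$ vanishes on that locus and restricts to $1$ on $T$. Take $X=\Spec(R[1/g])$. Its local rings have dimension $\dim(X)$ at closed points and $\dim(X)-1$ at $\eta$, which gives the values of the defect. Finally, the locus where the defect is at most $\delta$ contains $\eta$ and misses the infinite subset $\overline{\FF}_p$ of $T$. It is therefore not constructible.
\end{proof}

\section{Questions and further remarks}\label{sec:last}

\subsection{Normal varieties}
The thresholds $2-1/p-1/p^d$ in Theorem~\ref{thm:example} increase strictly with $d$. So the ascending chain condition fails for F-pure thresholds of maximal ideals, even among the points of one variety.

That variety is not $(S_2)$. Indeed, in the notation of Proposition~\ref{prop:glue}, we have $Jz\subseteq R$ and $z\notin R$, while $J$ has height at least two. By Theorem~\ref{thm:finite}, a normal example would need a non-closed point with positive F-pure threshold whose anticanonical algebra is not finitely generated. In particular, a strongly F-regular example would contradict the conjectured finite generation of anticanonical algebras of strongly F-regular rings; see \cite{AHP}.

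\begin{question}
Does the defect of the F-pure threshold take finitely many values on every normal F-pure variety?
\end{question}

\subsection{Uniformity in the Bertini theorem}
The open set in Corollary~\ref{cor:bertini} depends on $\lambda$. Suppose that the defect takes finitely many values on $X$, for instance in the cases of Theorem~\ref{thmB}. Intersecting the open sets for these values shows that a general $H$ satisfies
\[
\dfpt(\OO_{X\cap H,x})\leq\dfpt(\OO_{X,x})\qquad\text{for all }x\in X\cap H.
\]
We do not know whether this holds without finiteness.

\begin{question}
Can the open set in Corollary~\ref{cor:bertini} always be chosen independently of $\lambda$?
\end{question}

\end{document}
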